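# Shift-invert diagonalization of spin chains preconditioned by approximate time evolution

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a form of shift-invert diagonalization that needs no factorization and has a lower asymptotic cost than polynomial filtering, the leading method for mid-spectrum eigenstates of disordered spin chains. The linear systems are solved iteratively, with a preconditioner assembled from a few approximate time evolutions. For a chain of $L$ spins with Hilbert space dimension $N$, a typical central window of eigenpairs is obtained at fixed relative tolerance in $O(\sqrt L\,N^2\log^2L)$ operations, against $L^{3/2}N^2$ for polynomial filtering. This holds for every disorder strength and realization. If the chain has a logarithmic light cone, with any localization length, the cost drops to $N^{2-a}$ for some $a>0$. For the quantum sun model the subquadratic bound is unconditional, on both sides of its transition. All results are proved operation counts; no simulations are reported.

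## 1 Introduction

Studies of many-body localization (MBL) rely on individual eigenstates from the middle of an exponentially dense spectrum. They need a method whose output is unbiased in both the ergodic and the localized regime.

Pietracaprina, Macé, Luitz and Alet [1] reached $L=26$ spins by applying a Krylov method to $(H-\sigma)^{-1}$. The iterative linear solvers that they tried did not converge on large systems, so they used a sparse factorization, whose fill-in became the bottleneck. They suggested that a preconditioner based on physical knowledge might do better.

Later work avoided the inverse. Polynomially filtered exact diagonalization (POLFED) [2,3] is now the reference method, and there are related Chebyshev [4] and folded-spectrum [5] schemes. POLFED needs little memory, but its filter must resolve a level spacing within a bandwidth proportional to $L$. Its cost is quadratic in $N$ up to powers of $L$, as is the recent bound for general sparse linear systems [6].

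Here we construct a preconditioner of the kind suggested in Ref. [1]. Suppose that time evolution can be approximated up to a time $T$, far shorter than the Heisenberg time. We show that this replaces the bandwidth by $1/T$ in the condition number of the linear system. The error of the approximate evolution does not enter the solution. The costs for a fixed number of central eigenpairs, at fixed relative tolerance, are as follows.

| Method | Operations |
|---|---|
| Shift-invert with factorization [1] | at least $N^3/\mathrm{poly}(L)$ |
| Polynomial filtering [2,3] | $L^{3/2}N^2$ |
| This work, any disorder | $O(\sqrt L\,N^2\log^2L)$ |
| This work, logarithmic light cone or quantum sun model | $O(N^{2-a})$ |

Several ingredients are known. Absolute-value preconditioning is due to Vecharynski and Knyazev [7], and sums over dyadic scales are standard in multilevel methods [8]. Time evolution has been used to precondition the Helmholtz equation [9], and fast inversion of part of a Hamiltonian to precondition quantum algorithms [10]. Products of cosine filters appear in the rodeo algorithm [11]. The block decomposition of the propagator comes from Refs. [12,13], and the eigensolver adapts randomized subspace iteration [14]. What we add is a many-body preconditioner that tolerates inexact propagators, and the complexity bounds that follow from it.

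Sec. 2 defines the problem and Sec. 3 presents the method. Sec. 4 bounds its cost for arbitrary disorder, and Sec. 5 contains the subquadratic results. The analysis of the eigensolver is in the appendix.

## 2 Description of the problem

The main example is the random-field Heisenberg ring

$$H=\sum_{j=1}^L\left(\mathbf S_j\cdot\mathbf S_{j+1}-h_jS^z_j\right),\qquad |h_j|\le h, \tag{1}$$

in the sector $S^z=0$, of dimension $N=\binom{L}{L/2}$. Our arguments cover any open or periodic spin-1/2 chain with bounded on-site terms and nearest-neighbor bonds of norm at most 1. If the terms do not conserve $S^z$, we take $N=2^L$.

For a target $\sigma$ we fix $\Lambda=\Theta(L)$ with $\|H-\sigma\|\le\Lambda$. One product with $H$ costs $O(LN)$. We count exact arithmetic operations and charge $O(n^3)$ for diagonalizing a dense Hermitian matrix of order $n$. Constants may depend on $h$, and $L$ is taken large.

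We say that an algorithm *resolves the window* $(\sigma,w)$ to accuracy $\varepsilon$ if it returns a half-width $w'\in(w,\sqrt2\,w)$, orthonormal vectors $\psi_i$ and real numbers $\theta_i$ with the following properties. Let $\mathcal E$ be the span of the eigenvectors with $|E-\sigma|<w'$.

1. The number of vectors $\psi_i$ equals $\dim\mathcal E$.
2. Each residual satisfies $\|H\psi_i-\theta_i\psi_i\|\le\varepsilon w$.
3. Every unit vector of $\mathcal E$ lies within $\varepsilon$ of the span of the $\psi_i$.

The residual is measured in units of $w$, which is exponentially small in $L$. No assumption on level spacings is made.

Like POLFED, our algorithm takes an estimate of the density of states as input. This is a number $\mu$ with

$$\max(1,\operatorname{Tr}R)\le\mu\le N,\qquad R=\frac{w^2}{(H-\sigma)^2+w^2}, \tag{2}$$

and we write $\rho=\mu/w$.

The central density of states of (1) is of order $N/\sqrt L$ [2], so a window with about $m$ levels has $w=m\sqrt L/N$. The upper bound that we need holds for any Hermitian matrix. Since $\int\operatorname{Tr}R\,d\sigma=\pi wN$, Markov's inequality shows that we can take

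$$\mu=\frac{\pi m}{\beta},\qquad \rho=\frac{\pi N}{\beta\sqrt L} \tag{3}$$

for all but a fraction $\beta$ of the targets in any interval of length $\sqrt L$. We fix $\beta$ and call these targets *typical*. Such an interval is a vanishing fraction of the bandwidth.

The first two rows of the table arise as follows.

* **Factorization.** The graph of the off-diagonal elements of (1) has degree at most $L$. Its Laplacian generates the exclusion process and has gap $\lambda=2-2\cos(2\pi/L)$ [15]. Its treewidth is therefore at least $3N\lambda/(4L+8\lambda)-1$ [16]. Every symmetric elimination order thus creates a structurally dense block of order $\Omega(N/L^3)$.
* **Polynomial filtering.** Consider a polynomial bounded by 1 on a spectral interval of length $\propto L$, which falls from 1 to 1/2 within a distance $w$ near the center. By Bernstein's inequality its degree is $\Omega(L/w)$. POLFED applies such a filter of order $\rho w$ times. This costs of order $\rho L^2N\sim L^{3/2}N^2$ operations.

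## 3 The preconditioned shift-invert technique

### 3.1 Description of the method

In this section $H$ is any Hermitian matrix. Put $A=H-\sigma$, choose an integer $K\ge1$, and define

$$t_k=2^k/\Lambda\quad(0\le k\le K),\qquad T=t_K .$$

A *propagator family of range $T$* consists of linear maps $V_0,\dots,V_{K-1}$, not necessarily unitary, such that

$$\|V_k-e^{-iHt_k}\|\le\xi:=\frac1{10K\Lambda T}. \tag{4}$$

Its *cost* $\mathcal C$ is the number of operations needed to apply $H$, every $V_k$ and every $V_k^\dagger$ once, plus $KN$.

The preconditioner is

$$F=\sum_{k=0}^K t_k\,C_0C_1\cdots C_{k-1},\qquad C_k=\tfrac14\left(2+e^{i\sigma t_k}V_k+e^{-i\sigma t_k}V_k^\dagger\right). \tag{5}$$

Horner's rule applies $F$, and a running product applies $F^\dagger$. Each takes $O(\mathcal C)$ operations and a fixed number of vectors.

**Lemma 1.** Let $g(x)=\min(T,1/|x|)$. Then $F=f(A)(1+\mathsf E)$, where $\|\mathsf E\|\le1/2$ and $f$ is a function with

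$$\tfrac25\,g(x)\le f(x)\le11\,g(x)\qquad(|x|\le\Lambda). \tag{6}$$

*Proof.* Define $f=\sum_{k=0}^Kt_k\phi_k$, with

$$\phi_k(x)=\prod_{j<k}\cos^2\frac{xt_j}2=\frac{\sin^2(xt_k/2)}{4^k\sin^2(xt_0/2)} .$$

We use $0.9\,y^2\le\sin^2y\le y^2$ for $|y|\le1/2$. Note that $t_0\le g(x)\le T$.

For the lower bound, take the largest $k$ with $t_k\le g$. Then $t_k>g/2$ and $|x|t_k\le1$. Hence $\phi_k\ge0.9$ and $f\ge0.45\,g$.

For the upper bound, the terms with $t_k\le g$ sum to at most $2g$. If some $t_k>g$, then $g=1/|x|$ and $\phi_k\le4g^2/(0.9\,t_k^2)$. These terms sum to at most $8g/0.9$. This proves (6).

By (4), $\|C_k-\cos^2(At_k/2)\|\le\xi/2$. Each product in (5) therefore differs from $\phi_k(A)$ by at most $(1+\xi/2)^K-1\le K\xi$. This gives $\|F-f(A)\|\le2TK\xi$. Since $\|f(A)^{-1}\|\le5\Lambda/2$, we obtain $\|\mathsf E\|\le5\Lambda TK\xi=1/2$. ∎

The propagator error thus appears as an invertible factor multiplying $f(A)$. It changes the singular values of the preconditioned matrix by at most a factor of two, however small they are. An additive error in $H$, by contrast, would have to be smaller than the level spacing.

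### 3.2 Solving the linear system

**Proposition 2.** Let $z=\sigma+iw$ with $0\le w\le1/T$. Suppose that $0<d\le1/T$ and that $z$ is at distance at least $d$ from the spectrum. For $0<\gamma\le1/2$, one can compute $\mathbf x$ with

$$\|\mathbf x-\mathbf x_*\|\le\gamma\|\mathbf x_*\|,\qquad\|(H-z)\mathbf x-\mathbf b\|\le\gamma\|\mathbf b\|, \tag{7}$$

where $\mathbf x_*=(H-z)^{-1}\mathbf b$. This takes a fixed number of vectors, and the number of operations is

$$O\!\left(\frac{\mathcal C}{T}\,\frac1d\,\log\frac{\Lambda T}\gamma\right).$$

*Proof.* At each eigenvalue $x$ of $A$ we have $Td\le|x-iw|\,g(x)\le2$. By Lemma 1, the singular values of $B=(H-z)F$ lie in $[Td/5,\,33]$. Put $\kappa=165/(Td)$.

Run $n$ steps of Chebyshev iteration on $B^\dagger B\mathbf y=B^\dagger\mathbf b$, starting from zero, and return $\mathbf x=F\mathbf y_n$. The error polynomial $\pi_n$ is bounded by $2e^{-2n/\kappa}$ on the spectrum of $B^\dagger B$. Moreover,

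$$\mathbf b-(H-z)\mathbf x=\pi_n(BB^\dagger)\,\mathbf b,\qquad \mathbf x_*-\mathbf x=F\,\pi_n(B^\dagger B)\,F^{-1}\mathbf x_* .$$

Lemma 1 gives $\|F\|\,\|F^{-1}\|\le83\Lambda T$. So $n=\lceil(\kappa/2)\ln(166\Lambda T/\gamma)\rceil$ steps give (7). Each step costs $O(\mathcal C)$. ∎

### 3.3 From linear solves to eigenpairs

Let $X=(H-\sigma)/w$ and $S=(X-i)^{-1}$, so that $R=S^\dagger S$. The operator $S$ is applied by Proposition 2 with $d=w$. Set

$$p=\lceil32\mu\rceil,\qquad q=\left\lceil\log_2(720p^2/\varepsilon^2)\right\rceil,\qquad\gamma=\frac{4^{1-q}}{2q+2}.$$

The algorithm has five steps.

1. Draw an $N\times p$ matrix $Y_0=\Omega$ of independent standard complex Gaussians.
2. For $j=1,\dots,q+1$, compute $Y_j\approx SY_{j-1}$ column by column, with tolerance $\gamma$.
3. Find an orthonormal basis $Q$ of the range of $Y_{q+1}$. Diagonalize $(XQ)^\dagger XQ$, with eigenpairs $(s_i,\mathbf c_i)$.
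4. The numbers $1/(1+s_i)$ cut $[1/3,1/2]$ into pieces. Let $\tau$ be the midpoint of the longest piece, and let $\mathcal X$ be the span of the $Q\mathbf c_i$ with $1/(1+s_i)>\tau$.
5. Diagonalize the compression of $H$ to $\mathcal X$. Return its eigenpairs and $w'=w\sqrt{1/\tau-1}$.

**Proposition 3.** Assume (2), $0<w\le1/T$ and $0<\varepsilon\le1/2$. With probability at least $1-\varepsilon$, this algorithm resolves the window $(\sigma,w)$ to accuracy $\varepsilon$. It stores $O(\mu)$ vectors, and the number of operations is

$$O\!\left(\frac{\mathcal C}T\,\rho\,\log\frac\mu\varepsilon\,\log\frac{\Lambda T\mu}\varepsilon+N\mu^2\right). \tag{8}$$

The proof is in the appendix. A random start does not introduce a factor $\log N$, which matters because $\log N\propto L$.

Both propositions are controlled by $\mathcal C/T$, the cost of approximate evolution per unit time. The next two sections bound this ratio.

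## 4 Cost of the method for the MBL problem

### 4.1 Block decomposition of the time evolution

For a segment $I$ of the chain, let $H_I$ be the sum of the terms supported in $I$. We measure the transmission through $I$ by

$$\chi_I(t)=\sup\left\|\left[e^{iuH_I}Oe^{-iuH_I},\,O'\right]\right\| .$$

The supremum is over $|u|\le t$ and over operators $O$ and $O'$ of unit norm on the first and last site of $I$.

Cut the ring into consecutive segments $I_1,\dots,I_{2M}$, with $M\ge2$. Let $v_j$ be the bond joining $I_j$ to $I_{j+1}$, and put

$$H_0=\sum_jH_{I_j},\qquad H_o=\sum_{j\text{ odd}}v_j,\qquad H_e=\sum_{j\text{ even}}v_j .$$

Following Refs. [12,13], we use

$$V(t)=e^{-it(H_0+H_o)}\;e^{itH_0}\;e^{-it(H_0+H_e)} . \tag{9}$$

This is a product of $4M$ exponentials, each acting on one segment or on two adjacent ones. It conserves $S^z$ whenever the terms of $H$ do.

**Lemma 4.** For $t\ge0$,

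$$\|V(t)-e^{-iHt}\|\le8t^2\sum_j\chi_{I_j}(t).$$

A segment of $r\ge2$ sites satisfies $\chi_I(t)\le2(2t)^{r-1}/(r-1)!$.

*Proof.* Work in the interaction picture of $H_0$. Then $e^{itH_0}V(t)=U_o(t)U_e(t)$, where $U_o$ and $U_e$ are generated by $H_o(t)$ and $H_e(t)$. The generator of this product is $H_o(t)+U_oH_e(t)U_o^\dagger$, while the exact generator is $H_o(t)+H_e(t)$. Applying Duhamel's formula twice gives

$$\|V(t)-e^{-iHt}\|\le\int_0^t\!du\int_0^u\!du'\,\big\|[H_o(u'),H_e(u)]\big\| .$$

The evolved bond $v_j(u)$ is supported on $I_j\cup I_{j+1}$. Hence only the pairs $v_{j-1},v_j$ contribute, and such a pair shares only the segment $I_j$.

Expand each of these two bonds in the four Pauli matrices (including the identity) of its site in $I_j$. The coefficients have norm at most 1 and act on the neighboring segments. The commutator of the pair is therefore at most $16\chi_{I_j}(t)$. Integration gives the first claim.

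The second claim is a Lieb–Robinson bound [17]. Let $O_k(u)$ be $O$ evolved with the Hamiltonian of the first $k$ sites, and set $O_0=0$. Put $D_k(u)=\|O_{k+1}(u)-O_k(u)\|$, so that $D_0=1$. The bond $(k,k+1)$ commutes with $O_{k-1}$. For $u\ge0$, Duhamel's formula then gives $D_k(u)\le2\int_0^uD_{k-1}$, and hence $D_k(u)\le(2u)^k/k!$. Negative times are treated in the same way. Finally, $O'$ commutes with $O_{r-1}$, so the commutator in $\chi_I$ is at most $2D_{r-1}$. ∎

### 4.2 Scaling at arbitrary disorder

**Theorem 1.** Consider any chain of Sec. 2, and let $w,d\le1/(2\ln L)$.

(a) The system $(H-z)\mathbf x=\mathbf b$ of Proposition 2 can be solved to tolerance $\gamma$ with $O(N)$ memory and

$$O\!\left(d^{-1}LN\log L\,\log(L/\gamma)\right)$$

operations.

(b) Under (2), the window $(\sigma,w)$ can be resolved to accuracy $\varepsilon$, with probability at least $1-\varepsilon$, with $O(N\mu)$ memory and

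$$O\!\left(\rho\,LN\log L\,\log\frac\mu\varepsilon\,\log\frac{L\mu}\varepsilon+N\mu^2\right)$$

operations. For a typical target and fixed $m$ and $\varepsilon$, this is $O(\sqrt L\,N^2\log^2L)$.

*Proof.* Choose $K$ so that $\ln L\le T<2\ln L$. Then $K=O(\log L)$, and $\xi\ge L^{-2}$ for large $L$. Put $r=\lceil15\ln L\rceil+1$, and cut the ring into an even number of segments with lengths between $r$ and $2r$.

For $k<K$ we have $t_k<\ln L$. Since $2e/15<1/e$, Lemma 4 gives

$$\chi_{I_j}(t_k)\le2\left(\frac{2et_k}{r-1}\right)^{r-1}\le2L^{-15}.$$

Hence $V(t_k)$ is within $L^{-3}$ of $e^{-iHt_k}$.

Each block Hamiltonian in (9) has norm $O(r)$. Its exponential can therefore be replaced, with error at most $L^{-4}$, by a Taylor or Chebyshev polynomial of degree $O(rt_k+\log L)$. Call the resulting product $V_k$. There are at most $L$ factors, so the total error is at most $3L^{-3}\le\xi$.

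There are $O(L/r)$ blocks, and one product with a block Hamiltonian costs $O(rN)$. Matrix elements are generated on the fly, with the usual half-chain lookup tables for indexing the sector. Thus $V_k$ and $V_k^\dagger$ cost $O\big((1+t_k)LN\log L\big)$. Summing over $k$,

$$\mathcal C=O\big((K+T)LN\log L\big),\qquad \mathcal C/T=O(LN\log L).$$

The claims now follow from Propositions 2 and 3 and Eq. (3). ∎

Part (a) with $w=0$ replaces the factorization of Ref. [1]. In any interval of length $\sqrt L$, all but a fraction $\beta$ of the targets lie at distance at least $d=\beta\sqrt L/(2N)$ from the spectrum. For these, one solve costs $O(\sqrt L\,N^2\log L\,\log(L/\gamma))$. At fixed $\gamma$ this is also below the $LN^2$ operations needed to run an unpreconditioned Krylov method to exact termination.

Part (b) gains a factor $L/\log^2L$ over polynomial filtering at fixed $m$ and $\varepsilon$. The gain remains unbounded as long as $\log(\mu/\varepsilon)=o(\sqrt{L/\log L})$.

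## 5 Results for localized systems

### 5.1 Subquadratic cost from a logarithmic light cone

Call a segment $I$ *$c$-insulating* if

$$\chi_I\big(e^{c|I|}\big)\le e^{-c|I|}. \tag{10}$$

A logarithmic light cone, $\chi_I(t)\le C(1+t)^{\nu}e^{-|I|/\zeta}$, implies (10) on long segments for any $c<1/[(\nu+1)\zeta]$. The localization length $\zeta$ may be arbitrarily large.

Insulating segments make (9) accurate up to exponentially long times. When $c$ is small, however, applying the dense blocks in the ordinary way costs more than is gained. We avoid this with a theorem of Lotti and Romani [18]: for every $\theta>0$ there is an integer $s\ge1$ such that an $n\times n$ matrix can be multiplied by an $n\times n^s$ matrix in $O(n^{s+1+\theta})$ operations.

Take $\theta\le1$ and an operator on $\ell\le L/(s+2)$ spins, and put $n=2^\ell$. Reshape a vector of the full Hilbert space into $n$ rows, and process its columns in groups of $n^s$. The operator is then applied in

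$$O\!\left(2^L(L+2^{\theta\ell})\right) \tag{11}$$

operations and $O(2^L)$ memory, where the term $L$ accounts for reindexing. Forming a block exponential takes $O(n^3)\le O(2^L)$ operations. Working in the full space costs only a factor $2^L/N=O(\sqrt L)$.

**Theorem 2.** For every $c>0$ there are an integer $M$ and a number $a>0$ with the following property. Cut a chain of Sec. 2 into $2M$ segments whose lengths differ by at most one, and suppose that all of them are $c$-insulating. Then, for a typical target, $m\le N^{1/3}$ and $\log(1/\varepsilon)\le\mathrm{poly}(L)$, the window can be resolved with probability at least $1-\varepsilon$ in

$$O(N^{2-a})$$

operations and $O(2^L+Nm)$ memory.

*Proof.* Condition (10) weakens as $c$ decreases, so we may assume $c\le1$. Take $\theta=c/(16\ln2)$, the corresponding $s$, and $M=2(s+2)$. Let $r=\lfloor L/2M\rfloor$. The blocks in (9) have at most $2r+2\le L/(s+2)$ sites, so (11) applies to them.

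Choose $K$ so that $\frac12e^{cr/4}<T\le e^{cr/4}$, and set $V_k=V(t_k)$. By Lemma 4,

$$\|V_k-e^{-iHt_k}\|\le16MT^2e^{-cr}\le16M/T^2 .$$

Since $T$ grows exponentially in $L$ while $K\Lambda=O(L^2)$, condition (4) holds for large $L$.

Each block satisfies $2^{\theta\ell}=O(e^{cr/8})$. Equation (11) therefore gives

$$\mathcal C/T\le\mathrm{poly}(L)\,N\,e^{-cr/8}.$$

We also have $T\le N^{1/2}$, so $w=m\sqrt L/N\le1/T$. Now insert (3) into (8). The logarithms are polynomial in $L$, and $N\mu^2=O(N^{5/3})$. The claim follows for any $a<c/(16M\ln2)$. ∎

The number $M$ does not grow with $L$. It therefore suffices that a long segment is $c$-insulating with probability tending to one, at any rate.

### 5.2 When the segments are insulating

A logarithmic light cone is a standard feature of the MBL phase [19]. We do not prove it for (1) at fixed $h$. For a neighboring class of models, it follows from Imbrie's limited level attraction (LLA) assumption [20], through a theorem of De Roeck, Hannani and Huveneers [21].

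They consider open chains

$$H=\sum_xh_xZ_x+\sum_J\eta^{|J|}\xi_JW_J ,$$

where $J$ runs over intervals, $W_J$ is supported in $J$ with $\|W_J\|\le1$, and the $h_x$ and $\xi_J$ are independent and uniform on $[0,1]$. LLA states that, for fixed $C_0,\nu>0$ and every interval $J$, the smallest level spacing of $H_J$ is below $\delta$ with probability at most $C_0^{|J|}\delta^\nu$.

Under LLA and for small enough $\eta$, their Theorem 1 and Corollary 1 provide a unitary $U$, a random set of sites $\mathcal R$, and constants $C,c_0>0$ with these properties.

* The probability that $\mathcal R$ covers at least half of an interval tends to zero with its length, uniformly.
* For $O$ on a site $x$, one has $U^\dagger OU=\sum_{J\ni x}O_J$, with $O_J$ supported in $J$ and $\sum_J\eta^{-c_0|J\setminus(\mathcal R\cup\{x\})|}\|O_J\|\le C\|O\|$.
* $U^\dagger HU$ is a sum of diagonal terms $D_J$ supported on intervals. For every site $x$, they satisfy $\sum_{J\ni x,\,J\not\subseteq\mathcal R}\eta^{-c_0|J|}\|D_J\|\le C$.

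**Corollary.** For the nearest-neighbor chains of this class, under LLA and for small enough $\eta$, the conclusion of Theorem 2 holds with probability tending to one over the disorder.

*Proof.* Apply the cited result to a segment $I$ of $r$ sites, and split $I$ into thirds. With probability tending to one, more than half of each third lies outside $\mathcal R$.

Then $U^\dagger OU$ and $U^\dagger O'U$ are within $O(\eta^{c_0r/7})$ of operators supported in the first and last third, respectively. The terms $D_J$ that meet both outer thirds contain the middle third. They are thus not contained in $\mathcal R$, and their total norm is $O(\eta^{c_0r/3})$.

The remaining $D_J$ commute with one another, so they cannot spread an operator from the first third into the last. Hence $\chi_I(t)=O\big((1+t)\eta^{c_0r/7}\big)$, which implies (10) for small $c$. ∎

This covers, under LLA, the Heisenberg chain with random fields and weak random exchange couplings.

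### 5.3 The quantum sun model

The quantum sun model [22] is a standard application of POLFED [3]. It has the form

$$H=H_G+\sum_{j\ge1}\left(h_jS_j^z+u_j\right),\qquad\|u_j\|\le g_0\alpha^j . \tag{12}$$

Here $G$ is a grain with a fixed number of spins, $u_j$ couples the grain to spin $j$, and the fields are bounded. There are $L$ spins in total, and $N=2^L$. The ergodicity-breaking transition is expected near $\alpha=1/\sqrt2$.

**Theorem 3.** For every $\alpha<1$ there is $a>0$ such that the conclusion of Theorem 2 holds for every realization of (12).

*Proof.* We may assume $\alpha\ge1/2$. Take $\theta=\frac16\log_2(1/\alpha)$, the corresponding $s$, and $r=\lfloor L/(2s+4)\rfloor$. Choose $K$ so that $\frac12\alpha^{-r/3}<T\le\alpha^{-r/3}$.

Let $V_k$ be the exact evolution with all $u_j$, $j>r$, removed. Its error is at most $Tg_0\alpha^r/(1-\alpha)=O(T^{-2})$, so (4) holds for large $L$.

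Each $V_k$ is a diagonal matrix times one dense block on $r+O(1)$ spins. Equation (11) gives $\mathcal C/T\le\mathrm{poly}(L)\,N\alpha^{r/6}$. Since $T\le N^{1/2}$, we conclude from (3) and (8) as before. ∎

## 6 Discussion and conclusion

The shift-invert linear system of a spin chain can be solved without factorization, at a cost governed by approximate time evolution. For any disorder, this removes the extensive bandwidth from the operation count, up to logarithms. When the dynamics can be fast-forwarded as in Sec. 5, the gain is exponential in $L$. To our knowledge, Theorems 2 and 3 are the first subquadratic bounds for resolving complete mid-spectrum windows in these interacting models.

Localization is used only to obtain a good preconditioner. Residuals are evaluated with the exact Hamiltonian, so they can be checked without assuming that the system is localized.

The results have three limitations.

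* They are asymptotic and in exact arithmetic. The constants are not optimized, and we do not claim an advantage at the sizes now accessible.
* The exponent $a$ is small, and it relies on fast matrix multiplication, which is not practical at present. Theorem 1 uses only sparse products.
* For the Heisenberg ring (1), Theorem 1 is unconditional, but the subquadratic bound assumes (10).

A natural next step is to test Eq. (5) with low-order Trotter circuits as the $V_k$, since Lemma 1 accepts any approximation that satisfies (4).

## Appendix: Proof of Proposition 3

Let $P$ be the spectral projector of $R$ for eigenvalues $\ge1/4$, and $P_+$ the one for eigenvalues $\ge1/16$. Put $Z=S^{-1}Y_{q+1}$, and let $\Pi$ be the orthogonal projector onto its range. Note that $\|S\|\le1$ and $\|XS\|\le1$.

### A.1 Errors of the linear solves

We use the first bound in (7) for the first $q$ solves and the second bound for the last one. In Frobenius norm,

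$$\|Y_j-SY_{j-1}\|_F\le\gamma\|SY_{j-1}\|_F,\qquad\|Z-Y_q\|_F\le\gamma\|Y_q\|_F .$$

By induction, $\|SY_j\|_F\le\|Y_j\|_F\le(1+\gamma)^j\|S\Omega\|_F$ for $j\ge1$. Summing the errors gives

$$\|Z-S^q\Omega\|_F\le\left[(1+\gamma)^{q+1}-1\right]\|S\Omega\|_F\le4^{1-q}\|S\Omega\|_F . \tag{13}$$

### A.2 The computed subspace contains the window

By (2), the rank $n$ of $P_+$ is at most $16\mu\le p/2$. View $\Omega_1=P_+\Omega$ as an $n\times p$ Gaussian matrix. It has full row rank almost surely, and its pseudoinverse satisfies $\mathbb E\|\Omega_1^+\|_F^2=n/(p-n)\le1$. Also,

$$\mathbb E\|S\Omega\|_F^2=p\operatorname{Tr}R\le p^2/32 .$$

By the Cauchy–Schwarz and Markov inequalities, with probability at least $1-\varepsilon$,

$$\|\Omega_1^+\|_F\,\|S\Omega\|_F\le\frac p{4\varepsilon}.$$

We work on this event.

Let $\mathbf u$ be a unit vector in the range of $P$, and put $\mathbf c=\Omega_1^+S^{-q}\mathbf u$. Then $\|\mathbf c\|\le2^q\|\Omega_1^+\|_F$, and

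$$S^q\Omega\,\mathbf c=\mathbf u+S^q(1-P_+)\Omega\,\mathbf c .$$

We have $\|S^q(1-P_+)\Omega\|\le4^{1-q}\|S\Omega\|_F$. Together with (13), this bounds $\|Z\mathbf c-\mathbf u\|$ and gives

$$\|(1-\Pi)P\|\le\nu:=2^{1-q}p/\varepsilon . \tag{14}$$

### A.3 Selection of the window

Write $P'=1-P$ and $D=\Pi RP'\Pi$, so that $\Pi R\Pi=\Pi RP\Pi+D$. By (14),

$$\|\Pi RP\Pi-RP\|\le2\nu,\qquad\|P\Pi P'\|\le\nu .$$

Since $\|RP'\|\le1/4$, the second bound gives $\|D-P'DP'\|\le\nu/2$. Therefore

$$\|\Pi R\Pi-\hat R\|\le3\nu,\qquad\hat R=RP+P'DP' .$$

The last term of $\hat R$ acts on the range of $P'$ and has norm at most $1/4$. So $\hat R$ and $R$ have the same spectral projector $P_1$ above $\tau$. Its range is $\mathcal E$.

For $\mathbf v=S^{-1}Q\mathbf c$ we have

$$\langle\mathbf v,R\mathbf v\rangle=\|\mathbf c\|^2,\qquad\|\mathbf v\|^2=\|\mathbf c\|^2+\|XQ\mathbf c\|^2 .$$

The nonzero eigenvalues of $\Pi R\Pi$ are thus the numbers $1/(1+s_i)$. If $\Pi_1$ is its spectral projector above $\tau$, then $\mathcal X=S\operatorname{ran}\Pi_1$.

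By step 4, $\tau$ is at distance at least $\delta=1/(12(p+1))\ge1/(24p)$ from the spectrum of $\Pi R\Pi$. The Davis–Kahan theorem [23] bounds both $\|\Pi_1(1-P_1)\|$ and $\|(1-\Pi_1)P_1\|$ by $3\nu/\delta$. Hence

$$\|\Pi_1-P_1\|\le\frac{3\nu}\delta\le\frac{144\,p^2\,2^{-q}}\varepsilon\le\frac\varepsilon5 . \tag{15}$$

In particular, the two projectors have equal rank, which is property 1.

### A.4 Residuals, completeness and cost

Let $\mathbf v$ be a unit vector in the range of $\Pi_1$. Then $\|S\mathbf v\|^2\ge\tau\ge1/3$, and

$$XS\mathbf v=S\,(XP_1\mathbf v)+XS(1-P_1)\mathbf v .$$

By (15), the last term has norm at most $\varepsilon/5$. The vector $XP_1\mathbf v$ lies in $\mathcal E$ and has norm at most $\sqrt2$. It is therefore within $\sqrt2\,\varepsilon/5$ of the range of $\Pi_1$.

It follows that, for every unit vector $\psi\in\mathcal X$,

$$\operatorname{dist}(X\psi,\mathcal X)\le\sqrt3\,(1+\sqrt2)\,\varepsilon/5<\varepsilon .$$

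For the vectors returned in step 5, this distance equals $\|H\psi_i-\theta_i\psi_i\|/w$. This is property 2.

If $\mathbf u\in\mathcal E$ is a unit vector, then $S^{-1}\mathbf u$ lies in $\mathcal E$ and has norm at most $\sqrt3$. By (15), $\operatorname{dist}(\mathbf u,\mathcal X)\le\sqrt3\,\varepsilon/5$. This is property 3.

The algorithm performs $p(q+1)$ solves with $d=w$, where $q$ and $\log(1/\gamma)$ are both $O(\log(\mu/\varepsilon))$. The dense linear algebra costs $O(Np^2)$. Proposition 2 then gives (8). ∎
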